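\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
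\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[Integral $R$-matrices and quantization in characteristic $p$]{Generalized Jordanian $R$-matrices over the integers and quantization in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Jordanian $R$-matrices are extended to all Frobenius seaweed subalgebras of $\fsl(n)$ by a closed formula with integer coefficients. We then determine, up to a constant factor, how large the characteristic $p$ must be for every skew-symmetric solution of the classical Yang-Baxter equation on $\gl(n)$ to have a quantization. For $n\geq 4$, every solution has one if $p>2^{n-1}$, and some solution has none if $p<2^{n-6}$.
\end{abstract}
\maketitle

\section*{Introduction}

Fix an algebraically closed field $\F$ of arbitrary characteristic and an integer $n\geq 2$, and put $V=\F^n$ and $\g=\gl(V)$. A \emph{quantization} of a solution $r\in\g\wedge\g$ of the classical Yang-Baxter equation (CYBE) is an element $R=I+hr+O(h^2)$ of $\End(V\otimes V)[[h]]$ satisfying the Yang-Baxter equation (YBE), $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$. It is \emph{unitary} if $RR_{21}=I$. Drinfeld \cite{Dr} proved that unitary quantizations always exist in characteristic zero. Gerstenhaber and Giaquinto \cite{GG1,GG2} asked for an explicit one for their $r$-matrix $r_\fp$, which is carried by the stabilizer $\fp\subset\fsl(n)$ of a hyperplane. Endelman and Hodges \cite{EH} found it. If $V$ is realized as the polynomials of degree less than $n$, their generalized Jordanian matrix is
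\begin{equation}\label{eq:EH}
R_\fp=\tilde F_h-\frac{nh}{z_1-z_2+h}(\tilde F_h-P),
\end{equation}
where $P$ is the flip and $\tilde F_h\phi(z_1,z_2)=\phi(z_1+h,z_2-h)$.

Drinfeld's construction rests on the Campbell-Hausdorff series, in which every prime occurs as a denominator. The entries of $R_\fp$, by contrast, lie in $\Z[h]$, so it solves the YBE in every characteristic. We investigate how far this extends beyond $r_\fp$. Integral quantizations turn out to exist for all Frobenius parabolic and seaweed subalgebras of $\fsl(n)$. For arbitrary solutions the answer is as follows.

\begin{mainthm}
Let $\F$ have characteristic $p>0$.
\begin{enumerate}
\item If $p>2^{n-1}$ and $p\geq 3n-2$, then every solution $r\in\g\wedge\g$ of the CYBE has a unitary quantization.
\item If $p<2^{n-6}$, then there is a solution $r\in\g\wedge\g$ of the CYBE with no quantization, unitary or not. It can be chosen in $\fsl(n)\wedge\fsl(n)$ when $p\nmid n(n-1)$.
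\end{enumerate}
\end{mainthm}

For $n\geq4$ the second hypothesis in (1) follows from the first. Thus Drinfeld's theorem fails in every positive characteristic, and for $p\geq 7$ the least size $n(p)$ in which it fails satisfies
$$
\lfloor\log_2p\rfloor+2\;\leq\; n(p)\;\leq\;\lfloor\log_2p\rfloor+7 .
$$
We have not determined which of these six values is taken.

The first section contains the explicit construction. A Frobenius seaweed consists of the traceless elements of an associative algebra $A$. We show that, for a suitable functional $f$, the adjugate of the Gram matrix of the form $f(ab-ba)+h\tr(ab)$ on $A$ is a unitary solution of the YBE over $\Z[h]$. The matrix $R_\fp$ is a special case. The proof passes through the associative Yang-Baxter equation. The link between that equation and inverses of cyclic cocycles is found in Aguiar \cite{Ag}, and its link with the YBE is due to Polishchuk \cite{Po}. The closest earlier work is that of Burban and Kreussler \cite{BK} and Henrich \cite{He}, on complex solutions with spectral parameters attached to pairs of coprime integers.

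The second section proves part (1). Earlier quantizations in characteristic $p$ concern restricted Lie algebras: Skryabin \cite{Sk} and Gelaki \cite{Ge} treat the restricted Frobenius case, and Grunspan \cite{Gr} treats the Witt algebra. The carrier of a general solution is neither Frobenius nor closed under $p$-th powers. We split the solution into a restricted part and an abelian part. The former is quantized by combining Drinfeld's central extension with Skryabin's use of reduced enveloping algebras. We then show that its commuting symmetries survive quantization, so that the abelian part can be restored by a twist of Reshetikhin's type \cite{Re}.

The third section proves part (2). The obstruction comes from a diagonal infinitesimal symmetry which is not tangent to any torus of symmetries. Herpel and Stewart \cite{HS} found that the same phenomenon leads to exponential bounds for the smoothness of normalizers in $GL(n)$. The additive combinatorics behind both of our bounds is modelled on Lev's determination of the rectifiability threshold \cite{Le}.

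We use the following conventions. A nondegenerate bilinear form $B$ on a space with basis $\{a_i\}$ is identified with its Gram matrix, and its \emph{inverse} is the tensor $\sum(B^{-1})_{ij}\,a_i\otimes a_j$. A tensor $\sum x\otimes y$ is the inverse of $B$ exactly when $\sum xB(y,a)=a$ for all $a$, or equivalently $\sum B(a,x)y=a$ for all $a$. We also regard $r=\sum x\otimes y\in\g\otimes\g$ as the map $\xi\mapsto\sum\tr(\xi x)y$. For skew-symmetric $r$ the CYBE then reads
\begin{equation}\label{eq:RB}
[r\xi,r\eta]=r\bigl([r\xi,\eta]+[\xi,r\eta]\bigr).
\end{equation}
The \emph{carrier} $\ff=r(\g)$ of a solution is a subalgebra, and $r$ is the inverse of the $2$-cocycle $\omega(r\xi,y)=\tr(\xi y)$ on $\ff$. We write $x\wedge y=x\otimes y-y\otimes x$ and $\Delta x=x\otimes1+1\otimes x$. We say that $x$ \emph{annihilates} an operator on $V\otimes V$ if $\Delta x$ commutes with it.

\section{Construction of $R_A$}

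\subsection{The YBE for inverses of bilinear forms}

In this subsection $A$ is a finite dimensional associative algebra with $1$ over a field of characteristic zero. Let $f\in A^*$ be such that the radical of $\omega(a,b)=f([a,b])$ is spanned by $1$. Then every functional vanishing at $1$ has the form $f([c,\cdot\,])$. Let $\tau\in A^*$ satisfy $\tau(ab)=\tau(ba)$ and $\tau(1)\neq0$, and set
$$
B_h(a,b)=f([a,b])+h\,\tau(ab).
$$
Choose a basis of $A$ beginning with $1$, and let $\bar\omega$ be the form induced by $\omega$ on $A$ modulo scalars.

\begin{lem}\label{lem:det}
$\det B_h=h\,\tau(1)\det\bar\omega$.
\end{lem}

\begin{proof}
Put $d(h)=\det B_h$. The first row and column of $B_h$ are divisible by $h$, so $d(h)=h\tau(1)\det\bar\omega+O(h^2)$. Subtracting a multiple of $\tau$ from $f$, we may assume $f(1)=0$, so that $f=f([x,\cdot\,])$ for some $x$. Then $\delta=\ad x$ satisfies
$$B_h(\delta a,b)+B_h(a,\delta b)=\omega(a,b).$$
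In matrix terms, $\delta^tB_h+B_h\delta=B_h-hB_h'$. Multiplying by $B_h^{-1}$ and taking traces shows that $hd'(h)/d(h)$ is constant. Hence $d$ is a monomial.
\end{proof}

Let $\rho(h)\in A\otimes A$ be the inverse of $B_h$. Since $B_{-h}(a,b)=-B_h(b,a)$, we have $\rho(-h)=-\rho(h)_{21}$.

\begin{lem}\label{lem:unit}
$\rho(h)\rho(h)_{21}=(h\tau(1))^{-2}\,1\otimes1$.
\end{lem}

\begin{proof}
Write $B=B_h$ and $s=\rho(h)\rho(h)_{21}$. For $\alpha,\beta\in A^*$ define forms $M(a,b)=\alpha(ab)$ and $N(a,b)=\beta(ba)$. Expanding in the basis gives
$$
(\beta\otimes\alpha)(s)=\tr(B^{-1}MB^{-1}N).
$$
This trace vanishes if there are operators $L,L'$ on $A$ with $M=L^tB-BL'$ and $L^tN=NL'$. The same holds with $M$ and $N$ exchanged. If $\alpha=f([c,\cdot\,])$, then
$$M(a,b)=B(ca,b)-B(a,bc),\qquad N(ca,b)=N(a,bc).$$
If $\beta=f([c,\cdot\,])$, then
$$N(a,b)=B(ac,b)-B(a,cb),\qquad M(ac,b)=M(a,cb).$$
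So $(\beta\otimes\alpha)(s)=0$ whenever $\alpha(1)=0$ or $\beta(1)=0$, and $s$ is a scalar. Taking $\alpha=\beta=\tau$ and using Lemma \ref{lem:det}, we get $\tau(1)^2s=\tr\bigl((B^{-1}B')^2\bigr)=-(d'/d)'=h^{-2}$.
\end{proof}

\begin{thm}\label{thm:gram}
The element $R=h\tau(1)\rho(h)$ is a polynomial in $h$ and a unitary solution of the YBE. It has the form $1\otimes 1+h\tau(1)r+O(h^2)$, where $r$ is the inverse of the restriction of $\omega$ to $\ker\tau$.
\end{thm}

\begin{proof}
Polynomiality follows from Lemma \ref{lem:det}, and unitarity from Lemma \ref{lem:unit}. The scalars are orthogonal to $\ker\tau$ on both sides, so
\begin{equation}\label{eq:split}
R=1\otimes1+h\tau(1)\bigl(B_h|_{\ker\tau}\bigr)^{-1}.
\end{equation}
This gives the last assertion. If $u+v+w=0$, then
$$B_u(a,bc)+B_v(b,ca)+B_w(c,ab)=0.$$
Given $\alpha,\beta,\gamma\in A^*$, substitute $a=(\alpha\otimes1)\rho(u)$, $b=(\beta\otimes1)\rho(v)$ and $c=(\gamma\otimes1)\rho(w)$. The identity becomes $\alpha(bc)+\beta(ca)+\gamma(ab)=0$, which says that
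$$\rho(v)_{21}\rho(w)_{31}+\rho(w)_{32}\rho(u)_{12}+\rho(u)_{13}\rho(v)_{23}=0.$$
Take $u=v=h$ and write $\rho=\rho(h)$, $\sigma=\rho(2h)$. We obtain the first of the equations
$$
\rho_{13}\rho_{23}=\rho_{21}\sigma_{13}+\sigma_{23}\rho_{12},\qquad
\rho_{23}\rho_{13}=\rho_{12}\sigma_{23}+\sigma_{13}\rho_{21},
$$
and the second follows on exchanging the first two factors. Since $s=\rho\rho_{21}$ is a scalar, both $\rho_{12}\rho_{13}\rho_{23}$ and $\rho_{23}\rho_{13}\rho_{12}$ equal $s\sigma_{13}+\rho_{12}\sigma_{23}\rho_{12}$.
\end{proof}

\subsection{Integral form for seaweeds}

Let $a=(a_1,a_2,\dots)$ and $b=(b_1,b_2,\dots)$ be compositions of $n$. Let $A=A(a\mid b)$ be the ring of integer matrices which are block upper triangular for $a$ and block lower triangular for $b$. Its traceless elements span a \emph{seaweed} subalgebra of $\fsl(n,\mathbb C)$ \cite{DK}, which is parabolic when $b=(n)$. The seaweed is Frobenius exactly when the \emph{index} of $A$, the least corank of $\omega_f=f([\cdot,\cdot])$ over all complex functionals $f$, equals $1$. For the maximal parabolic $A(m,n-m\mid n)$ this means $\gcd(m,n)=1$; see \cite{GG1}. The next proof is Panyushev's reduction \cite{Pa}, carried out over $\Z$.

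\begin{lem}\label{lem:seaweed}
If $A=A(a\mid b)$ has index $1$, there is a functional $f:A\to\Z$ for which $\omega_f$ is unimodular on $A/\Z1$.
\end{lem}

\begin{proof}
We use induction on the size of the matrices. If $a_1=b_1$, then $M_{a_1}(\Z)$ is a direct factor of $A$, and index $1$ forces $A=\Z$. Otherwise we may transpose and assume $a_1<b_1$.

Let $W$ be the span of the first $a_1$ basis vectors and $U$ the span of the next $b_1-a_1$. Then $A=C\oplus J$, where $J=\Hom(U,W)$ is an ideal of square zero and
$$C=\End W\times A(a_2,\dots\mid b_1-a_1,b_2,\dots).$$
Let $\varphi:W\to U$ send the last $\min(a_1,b_1-a_1)$ basis vectors of $W$, in order, to the last ones of $U$, and kill any others. Put $f_0(u)=\tr(\varphi u)$ for $u\in J$. The map $C\to J^*$, $c\mapsto f_0([c,\cdot\,])$, sends $(x,y)$ to $\varphi x-\bar y\varphi$, where $\bar y\in\End U$ is the corner block of $y$. Since $x$ and the entries of $\bar y$ above the diagonal are arbitrary, this map is onto. Its kernel is the ring
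$$
C_0\cong\begin{cases}A(2a_1-b_1,a_2,\dots\mid a_1,b_2,\dots)&\text{if }2a_1\geq b_1,\\
A(a_2,\dots\mid b_1-2a_1,a_1,b_2,\dots)&\text{if }2a_1<b_1,\end{cases}
$$
where a part equal to zero is omitted.

Write $C=C_0\oplus C_1$ as an abelian group. For any extension $f$ of $f_0$, the form $\omega_f$ vanishes on $J\times(J\oplus C_0)$ and pairs $J$ perfectly with $C_1$. It is therefore isometric to the orthogonal sum of a unimodular form and $\omega_f|_{C_0}$. Over $\mathbb C$, surjectivity of $C\to J^*$ shows that the orbit of $f_0$ under the units of $C$ is open. So the least corank is attained at an extension of $f_0$, and $C_0$ has index $1$. Now choose $f$ on $C_0$ by induction and put $f=0$ on $C_1$.
\end{proof}

Fix such an $f$ and take $\tau=\tr$. For a $\Z$-basis $\{x_i\}$ of $A$, define
$$
R_A=\sum_{i,j}\adj(B_h)_{ij}\,x_i\otimes x_j,\qquad (B_h)_{ij}=f([x_i,x_j])+h\tr(x_ix_j),
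$$
where $\adj$ denotes the adjugate matrix.

\begin{thm}\label{thm:seaweed}
For every Frobenius seaweed, $R_A$ is a unitary solution of the YBE with entries in $\Z[h]$. Let $r$ be the inverse of $\omega_f$ on the seaweed, and let $r^{\circ j}\in\g\otimes\g$ be the tensor corresponding to the $j$-th iterate of the map $r$. Then
$$
R_A=I-n\sum_{j\geq1}(-h)^j\,r^{\circ j},
$$
and the sum is finite. In particular $nr$ has integer entries, and $R_A$ quantizes it over every field.
\end{thm}

\begin{proof}
A unimodular alternating form has determinant $1$. So $\det B_h=nh$, and $R_A$ is the element $R$ of Theorem \ref{thm:gram}. Its entries are visibly integral. The map $\rho'$ attached to the inverse of $B_h|_{\ker\tr}$ satisfies $\omega_f(\rho'\xi,y)=\tr((\xi-h\rho'\xi)y)$ for $y$ in the seaweed. Thus $\rho'=r\circ(1-h\rho')$, and the series follows from \eqref{eq:split}.
\end{proof}

\subsection{The case of $R_\fp$}

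\begin{prop}
Let $A=A(n-1,1\mid n)$ and $f(a)=-\sum_i a_{i,i+1}$. Then $\omega_f$ is unimodular on $A/\Z1$, and $R_A$ is the matrix of \eqref{eq:EH} in the monomial basis.
\end{prop}

\begin{proof}
Let $V'\subset V$ consist of the polynomials of degree less than $n-1$, so that $A$ is the stabilizer of $V'$. Let $\chi(a)=a_{nn}$. We have $f=-\tr(Y\,\cdot\,)$, where $Y$ is multiplication by $z$ on $V'$ and $Yz^{n-1}=0$.

The operator $r_0=(I-P)/(z_1-z_2)=\sum x\otimes y$ maps $V\otimes V$ into $V'\otimes V'$, so it lies in $\ker\chi\otimes\ker\chi$. It satisfies $z_2r_0-r_0z_2=P$. Hence, for $b\in\ker\chi=\Hom(V,V')$,
$$\sum x\tr(Y[y,b])=\tr_2\bigl([Y_2,r_0]b_2\bigr)=\tr_2(Pb_2)=b.$$
So $r_0$ is the inverse of $-\omega_f$ on $\ker\chi$. As $r_0$ is integral, $\omega_f$ is unimodular. It also follows that $\kappa^{-1}I+r_0$ is the inverse of the form $E(a,b)=\kappa\chi(ab)-\omega_f(a,b)$ on $A$.

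Put $\kappa=-nh$ and $g\phi(z)=\phi(z+h)$. Then $R_\fp=(g\otimes1)(I+\kappa r_0)(1\otimes g^{-1})$, so $\kappa^{-1}R_\fp$ is the inverse of the form $E(ag,g^{-1}b)$. The operator $gYg^{-1}-Y-h$ kills $V'$ and has trace $-nh$. Therefore $f(g^{-1}cg)=f(c)-h\tr c+nh\chi(c)$ for $c\in A$, and
$$E(ag,g^{-1}b)=-nh\chi(ab)-f(ab)+f(g^{-1}bag)=-B_h(a,b).$$
Thus $R_\fp=nh\rho(h)=R_A$.
\end{proof}

\section{Quantization in large characteristic}

In this section $\F$ has characteristic $p\geq3n-2$. In particular $p$ is odd and $p\geq2n$. We use the following standard facts \cite{Ja,SF}. In an associative algebra of characteristic $p$ one has $\ad(x^p)=(\ad x)^p$, and $\nabla(x^p)=(\ad x)^{p-1}\nabla x$ for every derivation $\nabla$. Moreover $(x+y)^p-x^p-y^p$ is a combination of iterated commutators of $x$ and $y$ (Jacobson's formula). The semisimple part of a matrix $Y$ over $\F$ is a linear combination of $Y^p,Y^{p^2},\dots$. Finally, a finite dimensional space with a bijective $p$-semilinear operator has a basis of fixed vectors. A Lie algebra of matrices is \emph{restricted} if it is closed under $p$-th powers, and $t$ is \emph{toral} if $t^p=t$.

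\subsection{Splitting off an abelian part}

Let $\fd=\g\oplus\epsilon\g$ be the matrix algebra over $\F[\epsilon]$, where $\epsilon^2=0$. Let $\langle X,Y\rangle$ be the coefficient of $\epsilon$ in $\tr(XY)$. This is a nondegenerate invariant symmetric form. By \eqref{eq:RB}, the assignment
$$r\mapsto\fl_r=\{r\xi+\epsilon\xi:\xi\in\g\}$$
identifies skew-symmetric solutions of the CYBE with Lagrangian subalgebras complementary to $\g$, as in \cite{St}. Call $r$ \emph{restricted} if $\fl_r$ is restricted.

A nilpotent $X\in\fd$ satisfies $X^{2n}=0$, and so $X^p=0$. For a Lie subalgebra $\fa\subset\fd$, let $\fn(\fa)$ be the span of its nilpotent elements.

\begin{lem}\label{lem:nil}
If $Y\in\fd$ normalizes $\fa$, then $[Y,\fa]\subset\fn(\fa)$.
\end{lem}

\begin{proof}
The derived algebra of $\fa+\F Y$ lies in $\fa$. So it suffices to show that $[\fa,\fa]$ is spanned by nilpotent elements, for every subalgebra $\fa$. An element of $\fd$ is nilpotent as soon as its image in $\g$ is, so we may assume $\fa\subset\g$.

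Take a Cartan subalgebra $\fh$ of $\fa$, with generalized weight decompositions $\fa=\fh\oplus\bigoplus_{\alpha\ne0}\fa_\alpha$ and $V=\bigoplus V_\lambda$. Then $[\fa,\fa]$ is the sum of $[\fh,\fh]$, the $\fa_\alpha$ and the $[\fa_\alpha,\fa_{-\alpha}]$. An element of $[\fh,\fh]$ has trace zero and a single eigenvalue on each $V_\lambda$, while an element of $\fa_\alpha$ maps $V_\lambda$ to $V_{\lambda+\alpha}$. Both are nilpotent because $p>n$. For $x\in\fa_\alpha$, $y\in\fa_{-\alpha}$ and $t\in\F$, the element
$$e^{tx}ye^{-tx}=\sum_{j\leq2n-2}\frac{t^j}{j!}(\ad x)^jy$$
is nilpotent and lies in $[\fa,\fa]$. The span of these elements contains $[x,y]$.
\end{proof}

Let $r$ be any skew-symmetric solution. Let $\fs\subset\g$ be the algebra of elements annihilating $r$, and let $\fc$ be the centre of $\fs$. Since $\fc$ is commutative and restricted, $\fc=\fc_s\oplus\fc_0$, where $\fc_s$ has a toral basis and $\fc_0$ consists of nilpotent elements.

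\begin{prop}\label{prop:split}
One can write $r=r'+\gamma$, where $r'$ is a restricted solution annihilated by $\fc$ and $\gamma\in\fc\wedge\fc$.
\end{prop}

\begin{proof}
Put $\fl=\fl_r$. Its normalizer in $\fd$ is $\mathcal N=\fl\oplus\fs=[\fl,\fl]^\perp$. Set
$$\fb=\fl\oplus\fc=\{Y\in\fd:[Y,\mathcal N]\subset\fl\}.$$
The second description shows that $\fb$ is restricted. If $Y\in\fn(\fl)^\perp$, then $\langle[Y,\mathcal N],\fl\rangle=\langle Y,[\mathcal N,\fl]\rangle=0$ by Lemma \ref{lem:nil}, so $Y\in\fb$. Hence
$$[\fl,\fl]\subset\fb^\perp\subset\fn(\fl).$$
By Jacobson's formula, $p$-th powers of elements of $\fn(\fl)$ lie in $[\fl,\fl]$. So $\fb^\perp$ is restricted too. The alternating form $\langle[X,Y],Z\rangle$ on $\fb$ vanishes when two arguments lie in $\fl$ or two lie in $\fc$. It therefore vanishes identically, and $[\fb,\fb]\subset\fb^\perp$.

Thus $Q=\fb/\fb^\perp$ carries a nondegenerate form and a $p$-semilinear operator $\phi$ induced by the $p$-th power. The algebra $\fc$ embeds in $Q$ as a $\phi$-stable Lagrangian subspace. Put $Q_s=\phi(Q)$ and $Q_0=\ker\phi$. Jordan decomposition in $\fb$ gives $Q=Q_s+Q_0$, and the sum is direct by dimension. Note that $\fc_s\subset Q_s$ and $\fc_0\subset Q_0$.

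The space $Q_s$ is isotropic, since for $Y=y+\epsilon\eta$ we have
$$\langle Y^p,Y^p\rangle=2p\tr(y^{2p-1}\eta)=0.$$
The space $Q_0$ contains the image of $\fb\cap\epsilon\g$, which is Lagrangian in $Q$ because $\epsilon\g$ is Lagrangian in $\fd$. Hence $Q_0^\perp\subset Q_0$.

Choose a complement $\fm_s$ to $\fc_s$ in $Q_s$ spanned by $\phi$-fixed vectors, and consider the isotropic subspace
$$\fj=\fm_s\oplus(\fm_s+Q_0)^\perp\subset Q_s\oplus Q_0 .$$
An element of $\fj\cap\fc$ has zero component in $Q_s$. It is then orthogonal to $\fc_s+\fm_s+Q_0=Q$, so $\fj\cap\fc=0$. We may therefore extend $\fj$ to a Lagrangian complement $\fm$ of $\fc$. Since $\fm\subset\fj^\perp\subset\fm_s+Q_0$, we have $\phi(\fm)\subset\fm_s\subset\fm$.

The preimage of $\fm$ in $\fb$ is a restricted Lagrangian subalgebra of $\fd$ which is normalized by $\fc$ and meets $\g$ trivially. It equals $\fl_{r'}$ for a restricted solution $r'$ annihilated by $\fc$. Finally, $r-r'$ is skew-symmetric and takes values in $\fb\cap\g=\fc$.
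\end{proof}

\subsection{Restricted solutions and their symmetries}

\begin{prop}\label{prop:res}
Let $r$ be a restricted solution and $\fc\subset\g$ a commutative subalgebra annihilating it. There exist a unitary quantization $R$ of $r$ and a linear map $\fc\to\g[[h]]$, $c\mapsto\tilde c=c+O(h)$, such that:
\begin{enumerate}
\item the $\tilde c$ commute with one another and annihilate $R$;
\item $\tilde c$ is nilpotent if $c$ is nilpotent, and toral if $c$ is toral.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: an algebra $\cA$.} Let $\ff$ and $\omega$ be the carrier and cocycle of $r$. Since $(x+\epsilon\xi)^p=x^p+\epsilon(\ad x)^{p-1}\xi$, the algebra $\ff$ is restricted and
\begin{equation}\label{eq:res}
\omega(x^p,y)=\omega\bigl(x,(\ad x)^{p-1}y\bigr)\qquad(x,y\in\ff).
\end{equation}
By Jordan decomposition, $\ff$ is spanned by nilpotent and toral elements. Fix a basis $\mathcal B$ of $\ff$ consisting of nilpotent elements spanning $\fn(\ff)$, together with toral elements $t_1,\dots,t_k$.

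Let $U$ be the $\F[[h]]$-algebra generated by symbols $\hat x$, linear in $x\in\ff$, subject to
$$[\hat x,\hat y]=h\bigl(\widehat{[x,y]}+\omega(x,y)\bigr).$$
The ordered monomials in $\mathcal B$ form a basis of $U$, by the Poincar\'e-Birkhoff-Witt theorem. The derivations $\partial_x=h^{-1}\ad\hat x$ define an action of $\ff$, and \eqref{eq:res} gives $\partial_x^p=\partial_{x^p}$. So the elements
$$z(x)=\hat x^p-h^{p-1}\widehat{x^p}$$
are central and are killed by every $\partial_y$. Put $\cA=U/(z(x):x\in\mathcal B)$. As $z(x)$ has leading term $\hat x^p$, the algebra $\cA$ is free over $\F[[h]]$ on the ordered monomials with exponents less than $p$. It is local, and $\bar\cA=\cA/h\cA$ is a truncated polynomial algebra. The restricted enveloping algebra $u(\ff)$ acts on $\cA$.

Let $\varepsilon:\cA\to\F[[h]]$ be the coefficient of the monomial $1$. We claim that the map
$$\cA\to\Hom_\F(u(\ff),\F[[h]]),\qquad a\mapsto\bigl(u\mapsto\varepsilon(u\cdot a)\bigr),$$
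is bijective. Both sides are free of rank $p^{\dim\ff}$, so it is enough to prove injectivity modulo $h$. On terms of lowest degree in $\bar\cA$, the $\partial_x$ act as derivations with constant coefficients, and all such derivations occur because $\omega$ is nondegenerate. As the exponents are less than $p$, any nonzero element is taken by some product of the $\partial_x$ to an element with nonzero constant term. This proves the claim.

\emph{Step 2: the matrix $R$.} The claim shows that the $\ff$-invariants of $\cA$ are just $\F[[h]]$. Applied to the matrix coefficients of the $u(\ff)$-module $V$, it also yields $T\in M_n(\cA)$ with $\varepsilon(T)=1$ and
\begin{equation}\label{eq:T}
\partial_xT=Tx\qquad(x\in\ff).
\end{equation}
The matrix $T$ is invertible since $\cA$ is local. If $r=\sum a\otimes b$, then \eqref{eq:T} shows that the image of $T$ over $\bar\cA$ is $1+\sum\hat a\,b$ plus terms of degree at least $2$.

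Both $T_1T_2$ and $T_2T_1$ satisfy $\partial_xS=S\,\Delta x$. Hence the matrix $R$ defined by
\begin{equation}\label{eq:RTT}
R\,T_1T_2=T_2T_1
\end{equation}
has invariant entries, that is, entries in $\F[[h]]$. It is clearly unitary, and reordering $T_3T_2T_1$ in two ways gives the YBE. The commutator divided by $h$ induces a Poisson bracket on $\bar\cA$, and $\{\hat x,\hat y\}$ has constant term $\omega(x,y)$. So $R\equiv I$ modulo $h$, and the coefficient of $h$ in $R$ is $\sum\omega(a',a)\,b\otimes b'=r$, where $\sum a'\otimes b'$ is a second copy of $r$.

\emph{Step 3: translations.} The solutions of \eqref{eq:T} form a free left $M_n(\F[[h]])$-module $\mathcal M$ with generator $T$. For an endomorphism $\Gamma$ of this module, define $[\Gamma]\in M_n(\F[[h]])$ by $\Gamma(T)=[\Gamma]T$. The map $\Gamma\mapsto[\Gamma]$ is an anti-homomorphism of algebras.

Let $\chi_j\in\ff^*$ vanish on $\fn(\ff)$ and satisfy $\chi_j(t_i)=\delta_{ij}$. By Lemma \ref{lem:nil} it kills $[\ff,\ff]$, so $\hat x\mapsto\hat x+h\chi_j(x)$ defines an automorphism $\theta_j$ of $U$. It has order $p$, commutes with the $\partial_x$, and fixes $z(x)$ for $x\in\mathcal B$. Hence it acts on $\cA$ and on $\mathcal M$. Put $g_j=[\theta_j]$. Then $g_j^p=1$, and $g_j\otimes g_j$ commutes with $R$ by \eqref{eq:RTT}. The operator $(\theta_j-1)/h$ induces the derivation $\hat x\mapsto\chi_j(x)$ of $\bar\cA$, so
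$$g_j=1+hy_j+O(h^2),\qquad y_j=\sum\chi_j(a)b\in\ff,\qquad\omega(y_j,\cdot\,)=\chi_j.$$
Since $(g_j-1)^n=0$ and $p>2n-2$, the logarithms of $g_j$ and $g_j\otimes g_j$ are defined, and $\log(g_j\otimes g_j)=\Delta\log g_j$. Thus $h^{-1}\log g_j=y_j+O(h)$ is nilpotent and annihilates $R$. In particular $y_j$ is nilpotent and annihilates $r$.

\emph{Step 4: the remaining symmetries.} Let $D\in\g$ annihilate $r$. Then $D$ normalizes $\ff$ and preserves $\omega$, so $\nabla_D\hat x=\widehat{[D,x]}$ defines a derivation of $U$, with $[\nabla_D,\partial_x]=\partial_{[D,x]}$ and $\nabla_D^p=\nabla_{D^p}$. Lemma \ref{lem:nil} gives $\chi_j([D,\ff])=0$. Hence $\nabla_D$ commutes with $\theta_j$, and $D$ commutes with $y_j$.

The derivation $\nabla_D$ need not descend to $\cA$. Indeed, the rule for differentiating $p$-th powers gives
$$\nabla_Dz(x)=h^{p-1}\delta_D(x),\qquad\delta_D(x)=-\omega\bigl(x,(\ad x)^{p-1}D\bigr)\in\F.$$
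However, $\delta_D(x)=0$ for nilpotent $x$, since $(\ad x)^{2n-1}=0$. Also $\delta_{y_j}(t_i)=-\omega(t_i,y_j)=\delta_{ij}$ by \eqref{eq:res}. So if for $c\in\fc$ we put
$$c^\circ=c-\sum_j\delta_c(t_j)\,y_j,$$
then $\nabla_{c^\circ}$ kills $z(x)$ for all $x\in\mathcal B$, and it acts on $\cA$.

The formula $\Gamma_c(S)=Sc^\circ-\nabla_{c^\circ}S$ defines an endomorphism of $\mathcal M$. Since $\nabla_{c^\circ}$ maps $\cA$ into its maximal ideal, $[\Gamma_c]=c^\circ+O(h)$. Applying $\nabla_{c^\circ}$ to \eqref{eq:RTT} shows that $[\Gamma_c]$ annihilates $R$. Define
$$\tilde c=[\Gamma_c]+\sum_j\delta_c(t_j)\,h^{-1}\log g_j=c+O(h).$$
The $\Gamma_c$ and $\theta_j$ all commute, which gives (1).

If $c$ is nilpotent, so is $c^\circ$, being a sum of commuting nilpotent matrices. Then $\Gamma_c^p=0$, and $\tilde c$ is nilpotent. If $c$ is toral, then $\nabla_cz(x)=\nabla_c^pz(x)=0$, because $\nabla_cz(x)$ is a scalar. Thus $\delta_c=0$, $c^\circ=c$ and $\Gamma_c^p=\Gamma_c$, so $\tilde c=[\Gamma_c]$ is toral.
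\end{proof}

\subsection{Restoring the abelian part}

The exponential bound on $p$ is needed only in the next lemma.

\begin{lem}\label{lem:bichar}
Assume $p>2^{n-1}$. Let $W$ be a set of at most $n$ vectors in an $\F$-space with an alternating bilinear form $\beta$. There are $q(\lambda,\mu)\in\F[[h]]$, for $\lambda,\mu\in W$, such that
$$q(\lambda,\mu)=1+h\beta(\lambda,\mu)+O(h^2),\qquad q(\lambda,\mu)q(\mu,\lambda)=1,$$
and $q(\lambda,\nu)q(\mu,\nu)$ depends only on $\lambda+\mu$ and $\nu$.
\end{lem}

\begin{proof}
Let $X$ be the abelian group with generators $[\lambda]$, $\lambda\in W$, and with a relation $[\lambda]-[\lambda']+[\mu]-[\mu']=0$ whenever $\lambda+\mu=\lambda'+\mu'$. The relation matrix has rank $m\leq n-1$, since its rows have sum zero.

A square matrix each of whose rows has at most one entry $1$, at most one entry $-1$, and otherwise zeros, has determinant $0$ or $\pm1$. Each of our rows is a sum of two such rows, so all $m\times m$ minors have absolute value at most $2^m<p$. The order of the torsion subgroup $X_{\rm tor}$ is the greatest common divisor of these minors, and so it is prime to $p$.

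The homomorphism $[\lambda]\mapsto\lambda$ therefore factors through the free group $X/X_{\rm tor}$, and we may pull $\beta$ back to this group. Choose a basis $\{u_i\}$, and let $q$ be the alternating bicharacter with $q(u_i,u_j)=1+h\beta(u_i,u_j)$ for $i<j$.
\end{proof}

\begin{thm}\label{thm:exist}
If $p\geq 3n-2$ and $p>2^{n-1}$, every solution $r\in\g\wedge\g$ of the CYBE has a unitary quantization.
\end{thm}

\begin{proof}
Write $r=r'+\gamma$ as in Proposition \ref{prop:split}. Let $R'$ and $c\mapsto\tilde c$ be given by Proposition \ref{prop:res} for $r'$ and $\fc$. Decompose $\gamma=\gamma_s+\gamma_0$, with $\gamma_s\in\fc_s\wedge\fc_s$ and $\gamma_0\in\fc_0\wedge\fc$. Let $C$ be the commutative $\F[[h]]$-algebra generated by the $\tilde c$.

The lifts of a toral basis of $\fc_s$ are toral and commute. They split $V[[h]]$ into weight spaces, indexed by a set $W\subset\fc_s^*$ of at most $n$ weights, with projections $\pi_\lambda\in C$. Apply Lemma \ref{lem:bichar} with $\beta=\gamma_s/2$, and put
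$$F=\Bigl(\sum_{\lambda,\mu}q(\lambda,\mu)\,\pi_\lambda\otimes\pi_\mu\Bigr)\exp\bigl(h\tilde\gamma_0/2\bigr)\in C\otimes C.$$
Here $\tilde\gamma_0$ is obtained by lifting both factors of $\gamma_0$, and $\exp x=\sum_{j<p}x^j/j!$. The nilradical of $C$ has zero $n$-th power. So the elements $(\tilde\gamma_0)_{ij}$ lie in an ideal of $C^{\otimes3}$ with zero $(3n-2)$-th power, and on this ideal $\exp$ turns sums into products.

It follows that $F_{21}=F^{-1}$ and that the $F_{ij}$ commute. Also $F_{ik}F_{jk}$ commutes with $R'_{ij}$ whenever $\{i,j,k\}=\{1,2,3\}$, because $R'$ preserves total weight and commutes with every $\Delta\tilde c$. Put $R=FR'F$ and $G=F_{12}F_{13}F_{23}$. These relations give
$$R_{12}R_{13}R_{23}=GR'_{12}R'_{13}R'_{23}G,\qquad R_{23}R_{13}R_{12}=GR'_{23}R'_{13}R'_{12}G.$$
So $R$ satisfies the YBE. It is unitary, and $R=I+h(r'+\gamma)+O(h^2)$.
\end{proof}

\begin{rem}\label{rem:order}
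If only $p\geq3n-2$ is assumed, take $q(\lambda,\mu)=\exp(h\beta(\lambda,\mu))$, which is multiplicative modulo $h^p$. Since $R'\equiv I$ modulo $h$ and $p$ is odd, the relations above still hold modulo $h^{p+1}$. Hence every solution can then be quantized modulo $h^{p+1}$.
\end{rem}

\section{Solutions with no quantization}

Now $\F$ has any characteristic $p>0$. We shall find an obstruction in the coefficient of $h^{p+1}$. By Remark \ref{rem:order}, none can occur earlier when $p\geq 3n-2$.

\subsection{Symmetries lying in the carrier}

\begin{lem}\label{lem:normal}
Let $r\in\g\wedge\g$ solve the CYBE, and let $t$ be a diagonalizable element of its carrier which annihilates $r$. Suppose that $R=I+hr+O(h^2)$ satisfies the YBE modulo $h^{k+1}$. Then, after conjugation by $u\otimes u$ for some $u\in1+h\g[[h]]$, the element $t$ annihilates $R$ modulo $h^k$.
\end{lem}

\begin{proof}
Decompose all tensor powers of $\g$ into weight spaces for $t$. For $w\neq0$, let $Z_w$ be the space of $c\in\g\otimes\g$ of weight $w$ satisfying the linearized CYBE,
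\begin{equation}\label{eq:lin}
[r_{12}+r_{13},c_{23}]+[c_{12}+c_{13},r_{23}]+[r_{12},c_{13}]+[c_{12},r_{13}]=0.
\end{equation}
It contains the space $Z_w'$ of elements $[\Delta x,r]$ with $x$ of weight $w$. We first show that $Z_w=Z_w'$.

The map $r$ commutes with $\ad t$, so $t=r\xi$ for some $\xi$ of weight zero. Put $Nx=r[x,\xi]$. By \eqref{eq:RB}, $N(r\eta)=[r\eta,t]-r[\eta,t]=0$, and so $N^2=0$. Let $c\in Z_w$. Adding \eqref{eq:lin} to its image under the exchange of the last two factors gives $[r_{12}+r_{13},c_{23}+c_{32}]=0$. Applying $\tr(\xi\,\cdot\,)$ to the first factor, we get $w(c+c_{21})=0$, so $c_{21}=-c$. The same operation applied to \eqref{eq:lin} now gives
$$(w+N\otimes1+1\otimes N)\,c=-[\Delta(c\xi),r].$$
The operator on the left is injective and maps $Z_w$ into $Z_w'\subset Z_w$. Hence $Z_w=Z_w'$.

Suppose the components of $R$ of nonzero weight are $O(h^m)$, where $2\leq m<k$. Let $c$ be the coefficient of $h^m$ in the component of weight $w\ne0$. The weight $w$ part of the coefficient of $h^{m+1}$ in the YBE is exactly \eqref{eq:lin}, so $c=[\Delta x_w,r]$ for some $x_w$. Conjugating with $u=1-h^{m-1}\sum_wx_w$ makes all components of nonzero weight $O(h^{m+1})$. The lemma follows by induction on $m$.
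\end{proof}

\subsection{The obstruction}

Write $V=V_0\oplus\F e$, where $V_0$ has a basis $\{e_i\}$ whose index set contains $0$ and $1$. Operators on $V_0$ are extended by zero to $V$. Consider the following data:
\begin{itemize}
\item an operator $De_i=d_ie_i$, with the $d_i$ distinct and $d_1-d_0=1$;
\item an element $r_0\in\fa\wedge\fa$ annihilated by $D$, where $\fa\subset\End V_0$ is a space of commuting matrices with zero diagonal;
\item an operator $\pi$ which fixes $e$ and acts on $V_0$ as a scalar different from $1$.
\end{itemize}
Then $r_0$ solves the CYBE and is annihilated by the commuting elements $\pi$ and $D$. Hence
$$r=r_0+\pi\wedge D$$
also solves the CYBE. Let $X(r_0)$ be the abelian group with generators $[i]$ and with a relation $[i]+[j]=[k]+[l]$ whenever $E_{ik}\otimes E_{jl}$ has nonzero coefficient in $r_0$.

\begin{prop}\label{prop:obs}
Suppose that $mp\,([1]-[0])=0$ in $X(r_0)$ for some $m$ prime to $p$. Then no $R=I+hr+O(h^2)$ satisfies the YBE modulo $h^{p+2}$.
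\end{prop}

\begin{proof}
Suppose $R$ does. Grade operators on tensor powers of $V$ by the change they make in the number of factors $e$. The components of $R$ have degrees between $-2$ and $2$, and $r$ has degree $0$.

We may assume that the components of nonzero degree are $O(h^p)$. For $p=2$ this is automatic. For odd $p$ it follows from Lemma \ref{lem:normal} with $t=\pi=r(E_{00}-E_{11})$. Since $2p\geq p+2$, the degree zero part of the YBE shows that the degree zero component of $R$ is itself a solution modulo $h^{p+2}$. So we may assume that $R$ has degree zero.

Let $R_0$ be the restriction of $R$ to $V_0\otimes V_0$. Define $g\in\End V_0[[h]]$ by requiring that $R(e\otimes v)-e\otimes gv$ lie in $V_0[[h]]\otimes e$. Then $g=1+hD+O(h^2)$. Consider the block of the YBE from $e\otimes V_0\otimes V_0$ to itself. On either side, a factor $e$ which leaves the first position cannot return to it. This block therefore reads
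$$(g\otimes g)R_0\equiv R_0(g\otimes g)\pmod{h^{p+2}}.$$

Since the $d_i$ are distinct, we can diagonalize $(g-1)/h$ by a change of basis congruent to the identity modulo $h$. The eigenvalues of $g$ are then $g_i=1+hd_i+O(h^2)$. If $E_{ik}\otimes E_{jl}$ occurs in $r_0$, its coefficient in $R_0$ is $h$ times a unit, and so $g_ig_j\equiv g_kg_l$ modulo $h^{p+1}$. Thus $[i]\mapsto g_i$ defines a homomorphism from $X(r_0)$ to the units of $\F[h]/(h^{p+1})$, and $(g_1/g_0)^{mp}\equiv1$. But $g_1/g_0=1+h+O(h^2)$, so
$$(g_1/g_0)^{mp}\equiv1+mh^p\not\equiv 1\pmod{h^{p+1}}.\qedhere$$
\end{proof}

\subsection{Examples of logarithmic size}

\begin{thm}\label{thm:counter}
If $p<2^{n-6}$, there is a solution $r\in\g\wedge\g$ of the CYBE which has no quantization, even modulo $h^{p+2}$. If $p\nmid n(n-1)$, it can be chosen in $\fsl(n)\wedge\fsl(n)$.
\end{thm}

\begin{proof}
It suffices to find $D$ and $r_0$ satisfying the hypothesis of Proposition \ref{prop:obs} on a space of dimension at most $\lfloor\log_2p\rfloor+6$. This number is at most $n-1$, and we can enlarge $V_0$ by adding basis vectors with new eigenvalues of $D$. If $p\nmid n(n-1)$, we make $D$ traceless by adding a scalar operator on $V_0$, and let $\pi$ act on $V_0$ as $-1/(n-1)$.

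For $p=2$, take $D=\operatorname{diag}(0,1,\theta,\theta+1)$ with $\theta\neq0,1$, and $r_0=(E_{01}+E_{10})\wedge E_{23}$. The relations $[0]+[2]=[1]+[3]$ and $[1]+[2]=[0]+[3]$ give $2([1]-[0])=0$.

For $p=3,5,7$, index the basis by $\Z/p\Z$, put $d_i=i$, and take $r_0=Z\wedge Z^{-1}$, where $Ze_i=e_{i+1}$. The relations $2[i]=[i+1]+[i-1]$ give $p([1]-[0])=0$.

Now let $p\geq11$. For an integer $y$, define $b(y)\in\{0,1,2,3\}$ by $b(y)\equiv y+2\pmod4$, and put $y'=(y+b(y))/2$. Then $y$ and $b(y)$ have the same parity, and $y'$ has the opposite parity. If $y\geq4$, then $0\leq y'-3\leq(y-3)/2$. Also $3'=2$, $2'=1$ and $(-3)'=0$. Let $S$ consist of $-3$, $0$ and the terms of the decreasing sequence
$$p-1,\ (p-1)',\ (p-1)'',\ \dots,\ 3,\ 2,\ 1.$$
At most $\lfloor\log_2p\rfloor+1$ terms exceed $3$, so $|S|\leq\lfloor\log_2p\rfloor+6$. The elements of $S$ are distinct modulo $p$, because $(p-1)'\leq(p+1)/2<p-3$. Index the basis by $S$ and put $d_i=i$.

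Consider the triples $(x;y,z)=(y';y,b(y))$ for $y\in S\setminus\{0,1\}$, together with the extra triple $(p-1;-3,1)$. In each of them $2x\equiv y+z\pmod p$, and $y$ and $z$ are distinct and of parity opposite to $x$. Let $r_0$ be the sum over these triples of
$$E_{yx}\wedge E_{zx}\quad(x\text{ odd}),\qquad E_{xy}\wedge E_{xz}\quad(x\text{ even}).$$
Every matrix unit here sends a vector of odd index to one of even index, so all their products vanish. Each term is annihilated by $D$. No cancellation occurs, so each triple gives the relation $2[x]=[y]+[z]$ in $X(r_0)$.

Put $v=[1]-[0]$. The first family of relations gives $[y]=[0]+yv$, by induction for the positive elements of $S$ and then for $y=-3$. The extra triple now gives $2(p-1)v=-2v$. Hence $2pv=0$, as required.
\end{proof}

Theorems \ref{thm:exist} and \ref{thm:counter} together prove the Main Theorem.

\begin{thebibliography}{GG2}

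\bibitem[Ag]{Ag} M. Aguiar, \emph{On the associative analog of Lie bialgebras}, J. Algebra \textbf{244} (2001), 492--532.

\bibitem[BK]{BK} I. Burban and B. Kreussler, \emph{Vector bundles on degenerations of elliptic curves and Yang-Baxter equations}, arXiv:0708.1685.

\bibitem[DK]{DK} V. Dergachev and A. Kirillov, \emph{Index of Lie algebras of seaweed type}, J. Lie Theory \textbf{10} (2000), 331--343.

\bibitem[Dr]{Dr} V. G. Drinfeld, \emph{On constant quasiclassical solutions of the Yang-Baxter quantum equation}, Soviet Math. Dokl. \textbf{28} (1983), 667--671.

\bibitem[EH]{EH} R. Endelman and T. J. Hodges, \emph{Generalized Jordanian $R$-matrices of Cremmer-Gervais type}, arXiv:math/0003066.

\bibitem[Ge]{Ge} S. Gelaki, \emph{Module categories over affine group schemes}, arXiv:1209.1155.

\bibitem[GG1]{GG1} M. Gerstenhaber and A. Giaquinto, \emph{Boundary solutions of the classical Yang-Baxter equation}, arXiv:q-alg/9609014.

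\bibitem[GG2]{GG2} M. Gerstenhaber and A. Giaquinto, \emph{Boundary solutions of the quantum Yang-Baxter equation and solutions in three dimensions}, arXiv:q-alg/9710033.

\bibitem[Gr]{Gr} C. Grunspan, \emph{Quantizations of the Witt algebra and of simple Lie algebras in characteristic $p$}, arXiv:math/0311197.

\bibitem[He]{He} T. Henrich, \emph{Remarks on rational solutions of Yang-Baxter equations}, arXiv:1101.5901.

\bibitem[HS]{HS} S. Herpel and D. I. Stewart, \emph{On the smoothness of normalisers, the subalgebra structure of modular Lie algebras and the cohomology of small representations}, arXiv:1402.6280.

\bibitem[Ja]{Ja} N. Jacobson, \emph{Lie Algebras}, Interscience, New York, 1962.

\bibitem[Le]{Le} V. F. Lev, \emph{The rectifiability threshold in abelian groups}, Combinatorica \textbf{28} (2008), 491--497.

\bibitem[Pa]{Pa} D. I. Panyushev, \emph{Inductive formulas for the index of seaweed Lie algebras}, Mosc. Math. J. \textbf{1} (2001), 221--241.

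\bibitem[Po]{Po} A. Polishchuk, \emph{Massey products on cycles of projective lines and trigonometric solutions of the Yang-Baxter equations}, in: Algebra, Arithmetic, and Geometry, Vol. II, Progr. Math. \textbf{270}, Birkh\"auser, 2009.

\bibitem[Re]{Re} N. Reshetikhin, \emph{Multiparameter quantum groups and twisted quasitriangular Hopf algebras}, Lett. Math. Phys. \textbf{20} (1990), 331--335.

\bibitem[Sk]{Sk} S. Skryabin, \emph{Hopf Galois extensions, triangular structures, and Frobenius Lie algebras in prime characteristic}, arXiv:math/0207187.

\bibitem[St]{St} A. Stolin, \emph{On rational solutions of Yang-Baxter equation for $\fsl(n)$}, Math. Scand. \textbf{69} (1991), 57--80.

\bibitem[SF]{SF} H. Strade and R. Farnsteiner, \emph{Modular Lie Algebras and Their Representations}, Marcel Dekker, New York, 1988.

\end{thebibliography}

\end{document}
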